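# The universal exponentiable arrow in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uemura proved that finite generalized algebraic theories form the free finitely complete category on an exponentiable arrow. We extend this theorem to (n,1)-categories for all 1 ≤ n ≤ ∞. For n = ∞ the free object consists of finite cellular simplicial generalized algebraic theories, and the ordinary category of equation-free theories embeds in it fully faithfully. The same holds for an infinite class of type theories, including those with Π-, Σ-, unit, empty and intensional identity types. The main tool is a rigidification theorem for the models in spaces of an arbitrary clan.

## 1. Introduction

"Lex" means having, or preserving, finite limits. An *n-category* is an ∞-category with (n−1)-truncated mapping spaces, and 𝒮 is the ∞-category of spaces. An arrow p: E → U in a lex ∞-category is *exponentiable* if the pullback functor $p^*$ has a right adjoint $p_*$.

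Let Expₙ be the ∞-category of pairs (C,p), where C is a small lex n-category and p is exponentiable. A morphism (C,p) → (C′,p′) is a lex functor F, together with an equivalence Fp ≃ p′, that preserves pushforwards along p.

### 1.1 Previous results

Let GAT be the category of Cartmell's generalized algebraic theories, and let 𝔾 be the opposite of the category of finite ones. Let $U_k$ be the theory of k+1 successively dependent types, and let $E_k$ be its extension by a term of the last type. Write ∂: E₀ → U₀ for the projection in 𝔾.

**Theorem U** (Uemura [U1]). *The pair (𝔾,∂) is initial in Exp₁. Moreover GAT ≃ Lex(𝔾, Set).*

Uemura also proves variants for Π-types and the empty type, and treats general type theories in [U2]. These results, like the recent application [AKLNR], are 1-categorical. In higher dimensions the following is known.

* Nguyen and Uemura [NU, Example 3.6] show by presentability that an ∞-categorical analogue $\mathbb G_\infty$ exists. They do not compute it, and they remark that "it is not simple to describe" its lex functors to spaces.
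* Coherence theorems, which say that free models of an ∞-type theory are 0-truncated, are proved for individual type theories in [NU] and [U3]. A general sufficient condition is left as future work in [U3]. The recent preprints [H, M] treat the internal language conjecture for homotopy type theory.
* Badzioch [Ba] and Bergner [Be] rigidify homotopy models of finite product theories. Leena Subramaniam [LS] conjectures an extension to dependently typed theories and proves a special case.

The category 𝔾 itself is not initial even in Exp₂. Indeed, lex functors preserve truncated objects. So no object of Expₙ maps to a lex (n+1)-category of spaces equipped with the identity of K(ℤ,n). Each n therefore needs a different universal object.

### 1.2 New results

For (D, ∂: E → U) in Exp₁, let P: D → D be the polynomial functor $U_!\,\partial_*\,E^*$. We use the following terms.

* The *basic arrows* are $P^k\partial$ and $P^k(U\to1)$, for k ≥ 0.
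* A *display arrow* is a finite composite of isomorphisms and pullbacks of basic arrows.
* A *signature* is an object A such that A → 1 is a display arrow. The signatures span a full subcategory Sig(D).

By [U1, §4], Sig(𝔾) consists, up to isomorphism, of the finite theories without equations.

Let $D^{(n)}$ be the lex n-category freely generated by Sig(D), subject to keeping the terminal object and the pullbacks of display arrows (Lemma 3.1). **No pushforwards are adjoined.**

A *simplicial theory* X is a simplicial object in GAT. It has simplicial sets $X(U_k)$ and $X(E_k)$ of types and of terms in contexts of length k. Call X *Kan* if all the maps $X(E_k)\to X(U_k)\to X(U_{k-1})$ are Kan fibrations, where $U_{-1}=1$. Call X *cellular* if it is built from the empty theory by adjoining type and term symbols of arbitrary simplicial dimension with prescribed boundaries. Section 2 makes this precise.

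**Theorem A.** *Let 1 ≤ n ≤ ∞.*

1. *The arrow ∂ is exponentiable in $\mathbb G^{(n)}$, and $(\mathbb G^{(n)},\partial)$ is initial in Expₙ. For n = 1 we have $\mathbb G^{(1)}\simeq\mathbb G$.*
2. *The functor $\mathrm{Sig}(\mathbb G)\to\mathbb G^{(n)}$ is fully faithful.*
3. *$\mathrm{Lex}(\mathbb G^{(\infty)},\mathcal S)$ is the coherent nerve of the simplicial category of cellular Kan simplicial theories. The opposite of $\mathbb G^{(\infty)}$ is its full subcategory on the Kan replacements of finite cellular theories.*

Parts 1 and 3 both use the next theorem, whose terms are defined in Section 2.

**Theorem B.** *For every clan 𝒯, the coherent nerve of the simplicial category of cellular Kan simplicial models of 𝒯 is equivalent to the ∞-category of models of 𝒯 in spaces. The Kan replacements of finite cellular models correspond to the closure of the corepresentable models under finite colimits.*

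To treat type constructors, we define two kinds of *rule* on (D,∂). Each is given by an arrow q of Sig(D).

* An **operator rule** is a display arrow q, or more generally a *fibrational* arrow as defined in Section 4. A *solution* is a section of q.
* A **code rule** is an arrow q in the smallest class that contains ∂ and the isomorphisms and is closed under composition, pullback and P. A *solution* is a cartesian square from q to ∂.

A morphism D → D′, with a solution in D′, *freely solves q in Expₙ* if it has the following property. For every (C,p) in Expₙ, it identifies Map(D′,C) with the space of pairs consisting of a morphism F: D → C and a solution for Fq.

**Theorem C.** *Let 𝔾 = D₀ → D₁ → ⋯ → $D_r$ be a sequence in which each step freely solves a rule in Exp₁. Then $D_k^{(1)}\simeq D_k$ for all k. For every 1 ≤ n ≤ ∞, the morphism $D_{k-1}^{(n)}\to D_k^{(n)}$ freely solves the same rule in Expₙ.*

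Section 6 shows that Theorem C covers both variants in [U1], as well as Σ-, unit and intensional identity types. It also gives a sufficient condition for coherence.

**Inputs and scope.** We use Theorem U as an input. The method of strictifying in a model topos and then using a retract argument is adapted from [NU]. Theorem B is an equivalence of ∞-categories; we do not construct a Quillen model structure on strict models. For code rules only, we assume that there are arbitrarily large inaccessible cardinals.

## 2. Rigidification for clans

A *clan* [J] is a small category 𝒯 with a terminal object and a class of *display maps*. This class contains the isomorphisms and all maps A → 1, and is closed under composition. Pullbacks of display maps must exist and be display maps; we call these pullback squares *display squares*. A *model* of 𝒯 is a functor that preserves 1 and the display squares.

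Let Mod be the category of models in sets, and ℳ the ∞-category of models in spaces. Each is reflective and closed under filtered colimits in the corresponding functor category. We regard Mod as a full subcategory of ℳ. Put $h^A=\mathcal T(A,-)$. By Yoneda, in both Mod and ℳ the object $h^1$ is initial and h sends display squares to pushouts.

### 2.1 Simplicial models

The category sMod of simplicial objects in Mod is a full simplicial subcategory of $\mathrm{sSet}^{\mathcal T}$. Its tensors are $(K\otimes X)_m=\coprod_{K_m}X_m$, with the coproduct taken in Mod. Its simplicial homs satisfy $\mathrm{Hom}(K\otimes h^A,Y)=Y(A)^K$.

For a monomorphism i: K → L of simplicial sets and a display map d: A → B, put

$$i\,\square\,d:\ (K\otimes h^A)\sqcup_{K\otimes h^B}(L\otimes h^B)\longrightarrow L\otimes h^A .$$

A *cell* is such a map with i = (∂Δᵐ ⊂ Δᵐ). A map is *cellular* if it is a transfinite composite of pushouts of cells, and *finite cellular* if the composite is finite. An object is (finite) cellular if the map to it from the initial object is. If the display maps are generated by some set under pullback and composition, the cells for that set suffice.

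An object Y is *Kan* if Y(d) is a Kan fibration for every display map d. Let sMod° be the full simplicial subcategory of cellular Kan objects.

We use three standard facts.

**(F1)** Every i □ d is a cellular map between cellular objects, and all three are finite if L is finite. If X is (finite) cellular, so is ∂Δ¹⊗X → Δ¹⊗X. This follows from the skeletal filtration and the associativity of pushout-products.

**(F2)** If X → X′ is cellular and Y is Kan, then Hom(X′,Y) → Hom(X,Y) is a Kan fibration. For a cell, this map is $Y(A)^L\to Y(A)^K\times_{Y(B)^K}Y(B)^L$.

**(F3)** The small object argument for the maps i □ d, with i a horn inclusion, gives a *Kan replacement* $X\to X^f$. These maps have finitely presentable domains. So, by the fat small object argument [MRV, §4], $X^f$ is a directed colimit under X of finite composites of pushouts of them.

Let |X|: 𝒯 → 𝒮 be the functor underlying X, and let ΨX be its reflection into ℳ. Then

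$$\Psi X\simeq\operatorname{colim}_{[m]\in\Delta^{op}}X_m\quad\text{in }\mathcal M,\tag{1}$$

naturally in X. The functor Ψ preserves filtered colimits and fixes each $h^A$. It inverts simplicial homotopy equivalences, because these are pointwise weak equivalences. If Y is Kan then |Y| is already a model, so ΨY ≃ |Y|.

### 2.2 Proof of Theorem B

**Lemma 2.1.** *Call an object of Mod flat if it is a filtered colimit of objects $h^A$.*

1. *Cellular objects are degreewise flat.*
2. *Ψ preserves the pushout of a cellular map X → X′ along any map X → Y, provided X and Y are cellular.*

*Proof.* Let $M=\operatorname{colim}_j h^{C_j}$ be flat, let A → B be a display map, and let $h^B\to M$ be any map. After passing to a coslice of the index category, we may assume that this map comes from compatible arrows $C_j\to B$. In both Mod and ℳ we then have

$$M\sqcup_{h^B}h^A\simeq\operatorname{colim}_j h^{C_j\times_BA}.$$

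So this pushout is flat, and the inclusion Mod → ℳ preserves it.

Call a map in Mod *free* if it is a transfinite composite of pushouts of such maps $h^B\to h^A$. Flat models are closed under filtered colimits. Hence the pasting law and transfinite induction give the following: if M → M′ is free and M → N is a map of flat models, then M′ is flat and Mod → ℳ preserves the pushout $M'\sqcup_MN$.

In degree m, the map i □ d is a coproduct of identities and of copies of $h^B\to h^A$ indexed by $L_m\setminus K_m$. So cellular maps are degreewise free. This proves part 1. Part 2 follows by (1), since colimits commute with pushouts. ∎

**Lemma 2.2.** *If X is cellular, then Ψ inverts $X\to X^f$, and also each of the finite composites in (F3).*

*Proof.* A horn inclusion i: K → L is a simplicial homotopy equivalence, where we allow zigzags of homotopies. Hence Ψ inverts $K\otimes h^A\to L\otimes h^A$ and $K\otimes h^B\to L\otimes h^B$. By Lemma 2.1 and two-out-of-three, it inverts i □ d. Now apply Lemma 2.1 again, together with preservation of filtered colimits. ∎

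Give $\mathrm{sSet}^{\mathcal T}$ the injective model structure, which presents Fun(𝒯,𝒮) [HTT, §4.2.4]. Choose a simplicial fibrant replacement functor R with a simplicial natural weak equivalence id → R [R, §13.2]. All objects are cofibrant. So for Y Kan we have, naturally in X,

$$\mathrm{Hom}(X,RY)\simeq\mathrm{Map}(|X|,|Y|)\simeq\mathrm{Map}_{\mathcal M}(\Psi X,\Psi Y).\tag{2}$$

**Lemma 2.3.** *If X is cellular and Y is Kan, then $\theta_X:\mathrm{Hom}(X,Y)\to\mathrm{Hom}(X,RY)$ is a weak equivalence.*

*Proof.* As functors of X, both sides send the pushouts of Lemma 2.1 to homotopy pullbacks. Both send transfinite composites of cellular maps between cellular objects to homotopy limits. For the left side these facts follow from (F2), and for the right side from (2) and Lemma 2.1. Both sides also invert simplicial homotopy equivalences.

For $X=h^A$, the map θ is the weak equivalence Y(A) → RY(A). It is therefore a weak equivalence for $\Delta^m\otimes h^A$. Induction on dimension and on the number of simplices gives the claim for $K\otimes h^A$ with K finite. It follows for the domain and codomain of every cell, and then for every cellular X by transfinite induction. ∎

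*Proof of Theorem B.* By (F2), sMod° is enriched in Kan complexes. Evaluation gives a functor N(sMod°) → ℳ, equivalent to the one induced by R. For X and Y in sMod°, the map $\theta_X$ factors as

$$\mathrm{Hom}(X,Y)\to\mathrm{Hom}(RX,RY)\xrightarrow{\ \sim\ }\mathrm{Hom}(X,RY).$$

So the functor is fully faithful by Lemma 2.3.

By Lemma 2.2, its essential image consists of the objects ΨX with X cellular. The image contains every $h^A$. It is closed under coproducts, by Lemma 2.1 and preservation of filtered colimits.

Consider a span ΨY ← ΨX → ΨZ with X, Y, Z cellular. By Lemmas 2.2 and 2.3, it comes from a strict span $Y^f\leftarrow X\to Z^f$. The double mapping cylinder

$$W=Y^f\sqcup_X(\Delta^1\otimes X)\sqcup_XZ^f$$

is cellular by (F1), and ΨW is the pushout of the span by Lemma 2.1. So the image is closed under all small colimits, and hence equals ℳ.

Suppose now that X, Y, Z are finite. Then X is finitely presentable in sMod. By (F3) and Lemma 2.2, we may replace $Y^f$ and $Z^f$ by finite cellular objects, and then W is finite. Thus the objects ΨX with X finite cellular are closed under finite colimits. Conversely, the induction in Lemma 2.3 shows that each of them is built from the $h^A$ by finite colimits. ∎

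## 3. Envelopes and exponentiability

Let ℳₙ ⊂ ℳ consist of the models with (n−1)-truncated values. Let Envₙ(𝒯) be the opposite of the closure of the $h^A$ under finite colimits in ℳₙ. This is a lex n-category, and the Yoneda embedding i: 𝒯 → Envₙ(𝒯) is a fully faithful model.

**Lemma 3.1.** *For every lex n-category C, restriction along i is an equivalence from Lex(Envₙ(𝒯), C) to the ∞-category of models of 𝒯 in C.*

*Proof.* This is the argument of [HTT, 5.3.6.2]. We may assume that C is small. The presentable n-category $\mathcal C=\mathrm{Ind}(C^{op})$ contains $C^{op}$ as a full subcategory closed under finite colimits.

The category ℳₙ is the localization of Fun(𝒯,𝒮) that imposes the model conditions and the truncation condition. Every colimit-preserving functor to an n-category inverts the maps that impose truncation. So colimit-preserving functors ℳₙ → 𝒞 correspond to models of 𝒯 in $\mathcal C^{op}$.

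The $h^A$ are compact generators of ℳₙ, so $\mathcal M_n\simeq\mathrm{Ind}(\mathrm{Env}_n(\mathcal T)^{op})$ [HTT, 5.3.5.11]. The same functors therefore correspond to lex functors $\mathrm{Env}_n(\mathcal T)\to\mathcal C^{op}$. Such a lex functor lands in C exactly when its restriction to 𝒯 does. ∎

Fix an arrow p: E → U in a lex ∞-category C. A *partial product* of an object A is an object PA → U with a map $\varepsilon:PA\times_UE\to A$ that induces equivalences

$$\mathrm{Map}_U(X,PA)\simeq\mathrm{Map}(X\times_UE,A)\tag{3}$$

for all X → U. The objects that have a partial product are closed under finite limits, and P sends these limits to limits in C/U. For 1-categories the next lemma is in [N] and [U1, §2].

**Lemma 3.2.** *The arrow p is exponentiable if and only if all partial products exist. In that case, a lex functor F with Fp exponentiable preserves pushforwards along p if and only if it preserves partial products.*

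*Proof.* A partial product of A is the same as a value of $p_*$ at A×E → E. Every Y in C/E is the pullback of Y×E → E×E ← 1×E. The objects of C/E at which $p_*$ exists are closed under finite limits. So are the objects at which F preserves $p_*$. ∎

Now let (D,∂) be in Exp₁. The functor P preserves pullbacks and basic arrows, and P1 ≅ U. So P preserves display arrows and signatures. The category Sig(D) is a clan that contains the basic arrows. We put

$$D^{(n)}=\mathrm{Env}_n(\mathrm{Sig}(D)).$$

For (C,p) in $\mathrm{Exp}_\infty$, an *interpretation* of D in C is a model F: Sig(D) → C, with an equivalence F∂ ≃ p, that preserves the partial products of signatures. Let Int(D,C) be the space of interpretations. It is covariant in C and contravariant in D.

**Proposition 3.3.** *The arrow ∂ is exponentiable in $D^{(n)}$, and i is an interpretation. For C in Expₙ, restriction along i is an equivalence*

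$$\mathrm{Map}_{\mathrm{Exp}_n}(D^{(n)},C)\simeq\mathrm{Int}(D,C).$$

*Proof.* We first show that i preserves the partial product of each signature A. Let M be in ℳₙ, with a map $u:h^U\to M$, and form $M'=M\sqcup_{h^U}h^E$ in ℳ.

By Theorem B, we can represent M by some X in sMod°, and u by a vertex of X(U). Form the strict pushout $X'=X\sqcup_{h^U}h^E$, and let e ∈ X′(E) be its new vertex. Lemma 2.1 gives ΨX′ ≃ M′. Write $X(PA)_u$ for the strict fibre of X(PA) → X(U) over u. There is a map, natural in A,

$$\varphi:X(PA)_u\to X'(A),\qquad z\mapsto X'(\varepsilon)(z,e).$$

We claim that φ is an isomorphism, and check this in each degree m. Suppose $X_m=h^B$, so that u is an arrow B → U. Then $X'_m=h^{B\times_UE}$, and φ is the bijection (3) in D. In general $X_m$ is flat, so it is a filtered colimit under $h^U$ of such objects. Both sides of φ commute with filtered colimits, which proves the claim.

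Since P preserves display arrows, the claim shows that X′ is Kan. Hence M′ ≃ |X′|. Since X(PA) → X(U) is a Kan fibration, we obtain an equivalence

$$\mathrm{fib}_u\bigl(M(PA)\to M(U)\bigr)\simeq M'(A).\tag{4}$$

In particular M′ lies in ℳₙ, so it is also the pushout in ℳₙ. By Yoneda, (4) is exactly the comparison map (3) in $\mathcal M_n^{op}$. So i preserves the partial product of A.

The signatures generate $D^{(n)}$ under finite limits. Hence every object of $D^{(n)}$ has a partial product. For the same reason, a lex functor $D^{(n)}\to C$ that sends ∂ to p preserves all partial products as soon as it preserves those of signatures. Lemmas 3.1 and 3.2 finish the proof. ∎

The inclusion ι: Sig(D) → D is an interpretation. It therefore extends to a morphism $J:D^{(n)}\to D$ with Ji ≃ ι.

**Lemma 3.4.** *If F is an interpretation of D in $D^{(n)}$ and JF ≃ ι as functors, then F ≃ i as functors.*

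*Proof.* The functor F sends each basic arrow b to an arrow equivalent to i(b). Every signature is built from 1 by successive pullbacks of basic arrows, and i is a fully faithful model. By induction, F lands in the essential image of i. The functor J is fully faithful on this image, because Ji ≃ ι. So the equivalence JF ≃ Ji lifts to an equivalence F ≃ i. ∎

## 4. Strict interpretations

Let (C,p) be in $\mathrm{Exp}_\infty$, and regard C as a full subcategory of its presheaf ∞-category 𝒫(C). The inclusion preserves finite limits. It also preserves partial products: both sides of (3) send colimits in X to limits, and they agree on representables.

Present 𝒫(C) by the injective model category **M** of simplicial presheaves on a small simplicial category [HTT, §5.1.1]. Write γ: **M** → 𝒫(C) for the localization. The category **M** is a presheaf topos. Its model structure is simplicial and right proper, and its cofibrations are the monomorphisms.

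Represent p by a fibration **p**: **E** → **U** between fibrant objects. A *strict interpretation of D over* **p** is a lex functor **F**: D → **M**, with an isomorphism **F**∂ ≅ **p**, that preserves pushforwards along ∂. Universal properties in Exp₁ apply to such functors, because every set of objects of **M** lies in a small full subcategory closed under finite limits and $\mathbf p_*$.

An arrow of Sig(D) is **fibrational** if every strict interpretation, for every such **M** and **p**, sends it to a fibration.

**Lemma 4.1.** *Display arrows are fibrational. If **F** is a strict interpretation over **p**, then γ**F** restricts to an interpretation of D in C.*

*Proof.* The functor $-\times_{\mathbf U}\mathbf E:\mathbf M/\mathbf U\to\mathbf M$ preserves monomorphisms. By right properness it preserves weak equivalences. So its right adjoint $P_{\mathbf p}$ preserves fibrations.

It follows that **F** sends basic arrows, and hence all display arrows, to fibrations. In particular it sends signatures to fibrant objects, and γ**F** is a model of Sig(D).

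For A fibrant, the simplicial adjunction isomorphism

$$\mathrm{Hom}_{\mathbf U}(X,P_{\mathbf p}A)\cong\mathrm{Hom}(X\times_{\mathbf U}\mathbf E,A)$$

computes the map (3) in 𝒫(C). So γ**F** preserves the partial products of signatures. Finally, C contains p and is closed in 𝒫(C) under finite limits and partial products. Hence γ**F** sends every signature into C. ∎

For code rules we use two known results.

* For all sufficiently large inaccessible κ, there is a univalent fibration π: Ṽ → V in **M** with V fibrant and with κ-small fibres. Every fibration with κ-small fibres is a strict pullback of π (Shulman [S, §§5–8]).
* Such a π is univalent in 𝒫(C). That is, for every arrow q, the space Cart(q,γπ) of cartesian squares from q to γπ is empty or contractible (Gepner–Kock [GK, §§3, 7]).

**Lemma 4.2.** *The fibration **p** can be chosen so that the following holds. For every strict interpretation **F** over **p** and every rule q, each solution for γ**F**q is homotopic to the image of a strict solution for **F**q.*

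*Proof.* For operator rules any choice of **p** works. The map **F**q: **Y** → **X** is a fibration between fibrant objects, so its space of homotopy sections is $\mathrm{Hom}_{\mathbf X}(\mathbf X,\mathbf Y)$.

For code rules, start with any representative $\mathbf p_0:\mathbf E_0\to\mathbf U_0$. Choose κ large enough that $\mathbf p_0$ is classified by a map $\mathbf U_0\to V$ and that the site of **M** is κ-small. Factor the classifying map as a weak equivalence $\mathbf U_0\to\mathbf U$ followed by a fibration t: **U** → V. Put $\mathbf p=t^*\pi$. By right properness, **p** still represents p.

Since κ is inaccessible, fibrations with κ-small fibres are closed under composition, pullback and $P_{\mathbf p}$. So for a code rule q, the fibration **F**q: **Y** → **X** is a strict pullback of π along some c: **X** → V. By univalence, Cart(γ**F**q, γπ) is contractible. Hence Cart(γ**F**q, p) is equivalent to the fibre of

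$$\mathrm{Cart}(\gamma\mathbf Fq,p)\to\mathrm{Cart}(\gamma\mathbf Fq,\gamma\pi)$$

over the chosen square. By the pasting law for pullbacks, this fibre is the space of lifts of γc along γt. Since t is a fibration and **X** is cofibrant, every component contains a strict lift. A strict lift gives a strict cartesian square from **F**q to **p**. ∎

## 5. Proof of Theorems A and C

We use a variant of the initiality criterion in [NRS, §2].

**Lemma 5.1.** *Let X be an object of a lex ∞-category. If X maps to every object and every endomorphism of X is invertible, then X is initial.*

*Proof.* Given f,g: X → Y, let e: Z → X be their equalizer, and choose a map s: X → Z. Then fes ≃ ges, and es is invertible, so f ≃ g. Thus Map(X,Y) is connected for every Y.

Apply this to the cotensors $Y^{S^m}$. Every map from a sphere to Map(X,Y) is then null-homotopic, so Map(X,Y) is contractible. ∎

The ∞-category $\mathrm{Exp}_\infty$ has finite limits, computed on underlying ∞-categories. Indeed, in a pullback along morphisms of $\mathrm{Exp}_\infty$, the mapping spaces are pullbacks of mapping spaces. So finite limits and partial products exist and are computed componentwise.

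Take a sequence as in Theorem C. Let $q_k$ be the rule on $D_{k-1}$, and let $s_k$ be its solution in $D_k$. Define functors $\Phi_k:\mathrm{Exp}_\infty\to\mathcal S$ by

$$\Phi_0(C)=*,\qquad\Phi_k(C)=\{(F,s): F\in\mathrm{Int}(D_{k-1},C),\ s\text{ a solution for }Fq_k\}.$$

These functors preserve finite limits. This is because $\mathrm{Int}(D_{k-1},-)$ is corepresentable by Proposition 3.3, and spaces of sections and of cartesian squares commute with limits of lex ∞-categories.

Interpretations preserve sections and display squares. So restriction, together with evaluation at $s_k$, defines a natural map

$$\rho_k:\mathrm{Int}(D_k,C)\to\Phi_k(C).$$

For each (C,p), fix **p** as in Lemma 4.2. We prove the following statements by induction on k ≥ 0.

* **(aₖ)** $J:D_k^{(1)}\to D_k$ is an equivalence, and $\rho_k$ is an equivalence for C in Exp₁.
* **(bₖ)** Every component of $\Phi_k(C)$ contains $\rho_k(\gamma\mathbf F)$ for some strict interpretation **F** of $D_k$ over **p**.
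* **(cₖ)** $\rho_k$ is an equivalence for every C in $\mathrm{Exp}_\infty$.

**Proof of (aₖ).** The object $D_k$ corepresents $\Phi_k$ on Exp₁, with universal element $\rho_k(\iota)$. For k = 0 this is Theorem U. For k > 0 it is the hypothesis on $D_k$, since (aₖ₋₁) and Proposition 3.3 identify $\mathrm{Int}(D_{k-1},C)$ with $\mathrm{Map}(D_{k-1},C)$.

The element $\rho_k(i)$ therefore determines a morphism $K:D_k\to D_k^{(1)}$. Since Ji ≃ ι, the composite JK preserves the universal element, so JK ≃ id. Lemma 3.4, applied to Kι, gives Kι ≃ i. Hence KJi ≃ i, and Lemma 3.1 gives KJ ≃ id. So J is an equivalence. The assertion about $\rho_k$ now follows from Proposition 3.3.

**Proof of (bₖ).** For k = 0, apply Theorem U to (**M**,**p**), and then apply Lemma 4.1.

For k > 0, let (F,s) be a point of $\Phi_k(C)$. By (bₖ₋₁) and (cₖ₋₁), there is a strict interpretation **F** of $D_{k-1}$ with F ≃ γ**F**. Transport s along this equivalence, and use Lemma 4.2 to replace it by a strict solution. The universal property of $D_k$ in Exp₁ then extends **F** to the required strict interpretation.

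**Proof of (cₖ).** Let 𝒜 be the ∞-category of elements of $\Phi_k$. It has finite limits, because $\mathrm{Exp}_\infty$ has them and $\Phi_k$ preserves them. By Proposition 3.3, statement (cₖ) says that

$$X=\bigl(D_k^{(\infty)},\rho_k(i)\bigr)$$

is initial in 𝒜. By (bₖ) and Proposition 3.3, X maps to every object of 𝒜.

Let H be an endomorphism of X, so that $\rho_k(Hi)\simeq\rho_k(i)$. Applying $J:D_k^{(\infty)}\to D_k$ gives $\rho_k(JHi)\simeq\rho_k(\iota)$. Since $D_k$ is a 1-category, (aₖ) gives JHi ≃ ι. Then Hi ≃ i by Lemma 3.4, and Lemma 3.1 shows that the underlying functor of H is equivalent to the identity. So H is invertible, and X is initial by Lemma 5.1. This completes the induction.

**Conclusion.** Fix n. By Proposition 3.3 and (cₖ), the object $D_k^{(n)}$ corepresents $\Phi_k$ on Expₙ. Together with (aₖ), this gives Theorem A(1) when k = 0 and Theorem C when k > 0.

Theorem A(2) holds by the construction of the envelope. By Lemma 3.1 and (a₀), the set-valued models of Sig(𝔾) form the category Lex(𝔾,Set) ≃ GAT. So its simplicial models are the simplicial theories. Its basic arrows are $E_k\to U_k$ and $U_k\to U_{k-1}$. Theorem A(3) now follows from Theorem B and Lemma 3.1. ∎

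The last argument applies equally to each $D_k$. It describes $D_k^{(\infty)}$ in terms of finite cellular simplicial objects of $\mathrm{Lex}(D_k,\mathrm{Set})$.

## 6. Type constructors and coherence

We use the natural-model presentations of type constructors from [A] and [U1, §4.3]. Theorem C applies to any finite combination of the following.

**Π-, Σ- and unit types, with judgmental β and η.** These are the code rules for, respectively, P∂, the generic composite of two pullbacks of ∂ over PU, and the identity of 1.

**Constructors without judgmental equations.** A type former with premises X is a section of X×U → X. A term former of type a: X → U is a section of $a^*\partial$. Both are operator rules for display arrows. This covers the empty type of [U1], axioms such as function extensionality, and inductive types with propositional computation rules.

**Intensional identity types, with judgmental computation rule.** Formation and reflexivity are of the preceding kind. They give a pullback $I\to E\times_UE$ of ∂ and a lift r: E → I of the diagonal.

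The map I → U is a composite of three pullbacks of ∂. Its polynomial functor is $P_IA=U\times_{P^31}P^3A$, which preserves signatures. An eliminator satisfying the computation rule is a section of the map

$$q:P_IE\to P_IU\times_{PU}PE$$

induced by ∂ and by restriction along r.

We check that q is fibrational. In a strict interpretation, r is a split monomorphism between objects that are fibrations over **U**. Let j be an acyclic cofibration over **U**. Its pullbacks to **E** and **I** are acyclic cofibrations, by right properness. So the pushout-product of r and j over **U** is a weak equivalence, by two-out-of-three. It is a monomorphism because **M**/**U** is a topos. It therefore lifts against **p**. By adjunction, j lifts against the image of q, as required.

**Corollary 6.1.** *For a sequence as in Theorem C, $D_r^{(\infty)}$ is the ∞-type theory, in the sense of [NU], freely generated by one representable arrow and by solutions of the given rules. For every signature A and every object X of $D_r^{(\infty)}$,*

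$$\mathrm{Map}(iA,X)\simeq D_r(A,JX).$$

*In particular, the initial model of this ∞-type theory is 0-truncated.*

*Proof.* Declare the finite composites of pullbacks of ∂ to be representable. Let q: E′ → U′ be a pullback of ∂, and let Y be an object over E′. Then

$$q_*Y=U'\times_{\partial_*E'}\partial_*Y,$$

where $U'\to\partial_*E'$ is the unit. So representable arrows are exponentiable, and morphisms of $\mathrm{Exp}_\infty$ preserve pushforwards along them. Theorems A and C now give the stated universal property.

The formula for mapping spaces holds when X is a signature. Both sides preserve finite limits in X, so it holds for all X.

The initial model has as its contexts the objects Γ for which Γ → 1 is representable, and it interprets X as Map(−,X) [NU, §4.2]. Each such Γ is a signature, so these mapping spaces are sets. ∎

For r = 0, the corollary identifies the $\mathbb G_\infty$ of Nguyen and Uemura with $\mathbb G^{(\infty)}$. Theorem A(3) then describes their $\mathbb G_\infty$-theories as simplicial generalized algebraic theories. For general r, it solves the coherence problem of [U3, §2.1] for every type theory presented by finitely many operator and code rules. We make no claim about other judgmental equations, such as the strict computation rules of the natural numbers.

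## References

[A] S. Awodey, *Natural models of homotopy type theory*, Math. Structures Comput. Sci. 28 (2018).

[AKLNR] S. Avrillon, A. Kaposi, A. Lafont, N. Najmaei, J. Rosain, *For generalised algebraic theories, two sorts are enough*, arXiv:2601.19426.

[Ba] B. Badzioch, *Algebraic theories in homotopy theory*, Ann. of Math. 155 (2002).

[Be] J. Bergner, *Rigidification of algebras over multi-sorted theories*, Algebr. Geom. Topol. 6 (2006).

[GK] D. Gepner, J. Kock, *Univalence in locally cartesian closed ∞-categories*, Forum Math. 29 (2017).

[H] *Homotopy type theory as the internal language of elementary ∞-toposes*, arXiv:2612.10708.

[HTT] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.

[J] A. Joyal, *Notes on clans and tribes*, arXiv:1710.10238.

[LS] C. Leena Subramaniam, *From dependent type theory to higher algebraic structures*, PhD thesis, arXiv:2110.02804.

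[M] Y. Maruyama, *Homotopy type theory and elementary ∞-toposes: proof of the internal language conjecture*, arXiv:2612.00624.

[MRV] M. Makkai, J. Rosický, L. Vokřínek, *On a fat small object argument*, Adv. Math. 254 (2014).

[N] S. Niefield, *Cartesianness: topological spaces, uniform spaces, and affine schemes*, J. Pure Appl. Algebra 23 (1982).

[NRS] H. K. Nguyen, G. Raptis, C. Schrade, *Adjoint functor theorems for ∞-categories*, J. London Math. Soc. 101 (2020).

[NU] H. K. Nguyen, T. Uemura, *∞-type theories*, Higher Structures 9 (2025), 179–226; arXiv:2205.00798.

[R] E. Riehl, *Categorical Homotopy Theory*, Cambridge University Press, 2014.

[S] M. Shulman, *All (∞,1)-toposes have strict univalent universes*, arXiv:1904.07004.

[U1] T. Uemura, *The universal exponentiable arrow*, J. Pure Appl. Algebra 226 (2022); arXiv:2001.09940.

[U2] T. Uemura, *Abstract and Concrete Type Theories*, PhD thesis, University of Amsterdam, 2021.

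[U3] T. Uemura, *Normalization and coherence for ∞-type theories*, arXiv:2212.11764.
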